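\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\HN}{\mathsf{HN}}
\newcommand{\APS}{\mathsf{APS}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\round}[1]{\left\lfloor #1\right\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
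\setlist[enumerate]{label=(\roman*),leftmargin=2em}

\title{A Short Proof that Approximate Polynomial Satisfiability\\ is in the Counting Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate polynomial satisfiability (APS) asks whether the origin lies in the closure of the image of a polynomial map. Agarwal, Hari, Pandey, and Shukla, and independently two other groups, recently placed APS in the Counting Hierarchy ($\CH$). The known proofs go through algorithms for multivariate resultants, for Chow forms, or for the existential theory of the reals.

We give a short proof that needs none of these algorithms. Multiply the values of a polynomial $g_0$ over the solutions of $x_j^p-x_j=sg_j(x)$, $1\le j\le n$, where the $g_j$ are affine combinations of the inputs with indeterminate coefficients. We show that APS holds exactly when the degree of this product in $s$ drops on setting the constant terms of the combinations to zero. For prime $p$, Newton iteration in the $p$-adic integers reduces the computation of the product to iterated multiplication and division of integers. The proof makes no random choices, uses no dimension theory, and is the same over $\Q$, number fields, and finite fields. It also gives a short proof that integral closure membership is in $\CH$.
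\end{abstract}

\section{Introduction}\label{sec:intro}

Hilbert's Nullstellensatz ($\HN$) is the problem of deciding whether given polynomials have a common zero over an algebraically closed field. Its best unconditional upper bound was $\PSPACE$ until Andrews, Garg, and Schost~\cite{AGS26} constructed uniform constant-depth circuits for the multivariate resultant and deduced that $\HN\in\CH$.

Border complexity calls for a relaxed question, in which the values of the polynomials need only come arbitrarily close to zero. The pair $(x_1,\,x_1x_2-1)$ shows the difference: it never vanishes, yet it takes the value $(t,0)$ for every $t\neq0$. Guo, Saxena, and Sinhababu~\cite{GSS19} named the relaxed problem \emph{approximate polynomial satisfiability}. They showed that it is $\mathsf{NP}$-hard, lies in $\PSPACE$, and can be used to construct hitting sets for $\overline{\mathsf{VP}}$.

Throughout, $k$ is $\Q$, a number field, or a finite field, and $K\supseteq k$ is algebraically closed. The basic case is $k=\Q$ and $K=\C$. We write $x=(x_1,\ldots,x_n)$ and assume $n,m\ge1$.

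\begin{problem}[Approximate polynomial satisfiability]\label{prob:aps}
The input is an arithmetic circuit for $F=(f_1,\ldots,f_m)\in k[x]^m$. Does the Zariski closure $Y=\overline{F(K^n)}$ contain the origin? If it does, we say that $F$ \emph{has APS}.
\end{problem}

Agarwal, Hari, Pandey, and Shukla~\cite{AHPS26} proved that this problem is in $\CH$, and derived the same bound for a second problem.

\begin{problem}[Integral closure membership]\label{prob:icm}
The input is an arithmetic circuit for $f,f_1,\ldots,f_m\in k[x]$. Is $f$ a root of a monic polynomial over $K[f_1,\ldots,f_m]$?
\end{problem}

\subsection{Our Contributions}

We give a new and simpler proof of the main theorem of~\cite{AHPS26}, including the extensions stated in their Remarks~1.4--1.6.

\begin{theorem}[{\cite[Theorem~1.3]{AHPS26}}]\label{thm:aps}
$\APS\in\CH$.
\end{theorem}

\begin{remark}[Input conventions]
Degrees may be exponential in the input length. Circuits may contain division gates, provided that no divisor is the zero function and all outputs are polynomials. The field $k$ is specified by its characteristic, in binary, and by the coefficient list of an irreducible polynomial over the prime field. Constants are written in the power basis. Sparse inputs with binary exponents are covered by repeated squaring.
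\end{remark}

The proof has two independent halves of about a page each. Theorem~\ref{thm:criterion} expresses APS as a drop in the degree of one determinant. Theorem~\ref{thm:coefficients} computes that determinant in $\CH$. Apart from textbook algebra, we use only the known $\CH$ bounds for arithmetic on exponentially long \emph{integers} (Fact~\ref{fact:arith}). We do not use $\HN\in\CH$, any other algorithm for polynomial systems, or the degree bounds of B\'ezout and Perron.

The same determinant supplies equations for $Y$, and these shorten the proof of the other two theorems of~\cite{AHPS26}.

\begin{theorem}[{\cite[Theorems~1.8 and~1.11]{AHPS26}}]\label{thm:icm}
The complement of Problem~\ref{prob:icm} and $\APS$ reduce to each other by deterministic polynomial-time many-one reductions. In particular, Problem~\ref{prob:icm} is in $\CH$.
\end{theorem}

We also obtain $\CH$ access to the coefficients of an integral relation (Corollary~\ref{cor:certificates}), as asked for at the end of~\cite{AHPS26}.

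\subsection{Related work}

\paragraph{Earlier proofs.}
The proof in~\cite{AHPS26} computes $\dim Y$, reduces to a hypersurface by random sections and projections, and lifts a generic line through a Noether normalization. It then takes three nested trailing coefficients of a perturbed resultant, which it computes using~\cite{AGS26}. Positive characteristic requires separate modifications.

Balaji, Shirmohammadi, Tavenas, and Worrell~\cite{BSTW26} reduce at random to a minimally dependent tuple and prescribe generic infinitesimal values for all but one of its members. They too rely on the circuits of~\cite{AGS26}. Their final test compares the valuation of one coefficient of a resultant with the least valuation of any coefficient. Our test has this shape as well, and theirs is the closest antecedent of Theorem~\ref{thm:criterion}. Andrews, Garg, Oliveira, and Schost~\cite{AGOS26} also obtained the bound. Their work uses Chow forms to carry out more general geometric computations in $\CH$, including computing equations of images.

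\paragraph{The route through the reals.}
In characteristic zero, APS reduces to the existential theory of the reals~\cite{BSTW26}, which is now known to be in $\CH$~\cite{Mei26,OAI26}. This route moves the work into a theorem that must also identify real roots and determine signs. Meiburg's argument~\cite{Mei26} already avoids multivariate resultant algorithms, by computing traces in a finite algebra with residue formulas.

\paragraph{Sources of the techniques.}
Our determinant is a special resultant, and~\eqref{eq:product} below is a case of Poisson's formula, although we need no resultant theory. Perturbing by pure powers and keeping an extreme coefficient is due to Canny~\cite{Can90} and Ierardi~\cite{Ier89}. Manocha and Canny~\cite{MC92} used perturbed resultants for implicitization. Computing a resultant as a product over roots lifted from an easy system is also known, by Newton iteration in~\cite{JS07} and by explicit power series in~\cite{AGS26}. The systems $G$ and $\Psi$ of Sections~\ref{sec:final} and~\ref{sec:integral} are taken from~\cite{AHPS26}.

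What we add is a criterion that applies to an arbitrary tuple $F$ with no preprocessing, and the use of $x_j^p-x_j$ both as the perturbation for that criterion and as the starting system for a $p$-adic lifting.

\section{Proof Ideas}\label{sec:ideas}

\paragraph{1. Using a system that cannot degenerate.}
Let $g_j=b_j+\sum_i a_{ji}f_i$ for $0\le j\le n$, where $A=(a_{ji})$ and $b=(b_j)$ consist of indeterminates, and let $p$ exceed all degrees. The system
\begin{equation}\label{eq:system}
  x_j^p-x_j=s\,g_j(x)\qquad(1\le j\le n)
\end{equation}
has $p^n$ solutions $\xi$, counted with multiplicity, for every $F$ and all parameter values. Thus there are no infinite fibers or points at infinity to remove, and $R=\prod_\xi g_0(\xi)$ is a polynomial in $A,b,s$.

\paragraph{2. Reading APS from the leading coefficient.}
Let $H(A,b)$ be the leading coefficient of $R$ in $s$. As $s\to\infty$, the system turns into $g_1=\cdots=g_n=0$, and so $H(A,-Ay)$ vanishes for $y\in Y$. Hence APS forces $H(A,0)=0$. For the converse, row operations show that setting $b_1=\cdots=b_n=0$ never lowers the degree of $R$ in $s$. A drop at $b=0$ must therefore come from deleting $b_0$ in some factor $b_0+\sum_i a_{0i}f_i(\xi)$. This means that $F(\xi)\to0$ as $s\to\infty$.

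\paragraph{3. Computing the product $p$-adically.}
All coefficients of $R$ can be read from its value at suitable large powers of a prime $p$. At such a point, \eqref{eq:system} reduces modulo $p$ to $x_j^p=x_j$, which every point of $\mathbb F_p^n$ satisfies. Polynomially many Newton steps lift each of these points to exponential precision. The value of $R$ is then the residue of an exponentially long product of integers, each given by a small circuit.

\section{Preliminaries}\label{sec:prelim}

\subsection{Systems with pure leading powers}

\begin{lemma}[Stickelberger's formula]\label{lem:finite}
Let $\Omega$ be an algebraically closed field, and let $P_j=x_j^p-h_j\in\Omega[x]$ with $\deg h_j<p$ for $1\le j\le n$. The monomials $x^\alpha$ with $\alpha\in\{0,\ldots,p-1\}^n$ form a basis of $B=\Omega[x]/(P_1,\ldots,P_n)$. The common zeros of the $P_j$ can be listed, each at least once, as $\xi_1,\ldots,\xi_{p^n}$, so that multiplication by any $g\in\Omega[x]$ on $B$ has determinant $\prod_\nu g(\xi_\nu)$.
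\end{lemma}

\begin{proof}
In a degree order the leading monomials $x_j^p$ are pairwise coprime, so the $P_j$ form a Gr\"obner basis~\cite[Chapter~2]{CLO15}. This gives the basis of $B$. Triangularize the commuting operators $x_1,\ldots,x_n$ on $B$ simultaneously, and let $\xi_\nu$ be the tuple of their $\nu$th diagonal entries. Then $g$ has diagonal entries $g(\xi_\nu)$. Taking $g=P_j$ shows that each $\xi_\nu$ is a common zero. If a common zero $\xi$ were missing from the list, a polynomial vanishing at $\xi$ and at no $\xi_\nu$ would be a unit of $B$. This is impossible, since evaluation at $\xi$ is a homomorphism $B\to\Omega$.
\end{proof}

We also use \emph{Hensel's lemma}~\cite[Chapter~III, \S4]{Bou72}: if $n$ polynomials in $\Z[x]$ vanish modulo a prime $p$ at $\omega\in\Z^n$, and their Jacobian matrix at $\omega$ is invertible modulo $p$, then they have a common zero in $\Z_p^n$ congruent to $\omega$ modulo $p$.

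\subsection{Annihilators and approximate zeros}

An \emph{annihilator} of $F$ is a polynomial $W\in K[y_1,\ldots,y_m]$ with $W(F)=0$. By the definition of the Zariski closure, $F$ has APS if and only if $W(0)=0$ for every annihilator $W$.

Absolute values on extensions of $K$ will always be non-archimedean, that is, $|u+v|\le\max(|u|,|v|)$. Such an absolute value extends from any field to its algebraic closure~\cite[Chapter~XII]{Lan02}. Let $\|P\|$ be the largest absolute value of a coefficient of a multivariate polynomial $P$. \emph{Gauss's lemma} states that $\|PQ\|=\|P\|\,\|Q\|$~\cite[Lemma~1.6.3]{BG06}.

\begin{definition}
An \emph{approximate zero} of $F$ is a point $\xi\in\Omega^n$ with $|F(\xi)|:=\max_i|f_i(\xi)|<1$, where $\Omega\supseteq K$ is a field with an absolute value that equals $1$ on $K^\times$.
\end{definition}

\subsection{Complexity theoretic inputs}

The Counting Hierarchy is $\CH=\mathsf{PP}\cup\mathsf{PP}^{\mathsf{PP}}\cup\cdots$. It is closed under polynomial-time Turing reductions and under existential and universal quantification over strings of polynomial length.

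Call a family of integers $(N_w)$, indexed by binary strings, \emph{explicit} if $N_w$ has at most $2^{\poly(|w|)}$ bits, and its sign and $i$th bit can be decided in $\CH$ from $w$ and the binary expansion of $i$.

\begin{fact}\label{fact:arith}
\leavevmode
\begin{enumerate}
\item If a division-free circuit with integer constants and no variables that computes $N_w$ can be built from $w$ in polynomial time, then $(N_w)$ is explicit.
\item If $(N_{w,v})$ is explicit, then so are $\sum_vN_{w,v}$ and $\prod_vN_{w,v}$, where $v$ ranges over $\{0,1\}^{\poly(|w|)}$. If $(N_w)$ and $(N'_w)$ are explicit and $N'_w>0$, then so is $\lfloor N_w/N'_w\rfloor$.
\end{enumerate}
\end{fact}

Part~(i) is the bound $\mathsf{BitSLP}\in\CH$ of~\cite[Theorem~4.1]{ABKM09}. Part~(ii) is the theorem that iterated addition, iterated multiplication, and division are in uniform $\mathsf{TC}^0$~\cite{HAB02}, applied to inputs of exponential length; see~\cite[Section~3]{Bur09}. It also covers rounding a quotient to the nearest integer, which we write as $\round{u}=\lfloor u+\frac12\rfloor$.

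\section{A degree criterion for APS}\label{sec:criterion}

In this section $p\ge2$ need not be prime, and the characteristic of $K$ plays no role.

\subsection{The determinant}

Let $\Lambda$ be a commutative ring, let $g_0,\ldots,g_n\in\Lambda[x]$ have degree less than $p$, and let $s$ be a variable. If a monomial is divisible by some $x_j^p$, take the least such $j$ and replace one factor $x_j^p$ by $x_j+sg_j$. This lowers the degree in $x$. Repeating it reduces every polynomial to a $\Lambda[s]$-combination of the monomials $x^\alpha$ with $\alpha\in\{0,\ldots,p-1\}^n$. Define
\[
  R(g_0,\ldots,g_n)\in\Lambda[s]
\]
to be the determinant of the $p^n\times p^n$ matrix whose column $\alpha$ is the reduced form of $x^\alpha g_0$.

Under any homomorphism from $\Lambda[s]$ to an algebraically closed field, this matrix becomes the matrix of multiplication by $g_0$ modulo the equations~\eqref{eq:system}. By Lemma~\ref{lem:finite}, in that field we have
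\begin{equation}\label{eq:product}
  R(g_0,\ldots,g_n)=\prod_{\nu=1}^{p^n}g_0(\xi_\nu),
\end{equation}
where the $\xi_\nu$ list the solutions of~\eqref{eq:system}, each at least once, and do not depend on $g_0$.

For an integer polynomial, let $\|\cdot\|_1$ be the sum of the ordinary absolute values of its coefficients.

\begin{lemma}[Size]\label{lem:size}
Let $\Lambda=\Z[z]$ or $K[z]$ for a tuple of variables $z$, and put $\Delta=(n+1)p^{n+1}$. If $\deg_zg_j\le\delta$ for all $j$, then $\deg_sR\le\Delta$ and $\deg_zR\le\delta\Delta$. Over $\Z$, if $\|g_j\|_1\le C$ for all $j$, then $\|R\|_1\le(C+1)^\Delta$.
\end{lemma}

\begin{proof}
Reduce in rounds, rewriting every reducible monomial once per round. Since $\deg_x(x^\alpha g_0)<(n+1)p$, fewer than $(n+1)p$ rounds suffice. A round adds at most $1$ to the degree in $s$, adds at most $\delta$ to the degree in $z$, and multiplies $\|\cdot\|_1$ by at most $C+1$. The degrees of the determinant are at most the sums of those of its $p^n$ columns, and its norm is at most the product of their norms.
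\end{proof}

\subsection{The leading coefficient}

Let $F\in K[x]^m$ have degrees less than $p$. With indeterminates $A=(a_{ji})$ and $b=(b_0,\ldots,b_n)$, put
\begin{equation}\label{eq:generic}
  g_j=b_j+\sum_{i=1}^ma_{ji}f_i\quad(0\le j\le n),
  \qquad R_F(A,b,s)=R(g_0,\ldots,g_n).
\end{equation}
The polynomial $R_F$ is monic in $b_0$, hence nonzero. Let $e=\deg_sR_F$, and let $H(A,b)\ne0$ be the coefficient of $s^e$. We set $\deg0=-\infty$.

\begin{lemma}[Row operations]\label{lem:rows}
The polynomial $H(A,b_0,0,\ldots,0)$ is nonzero.
\end{lemma}

\begin{proof}
Give $A$ and $b$ values in $K$ with $b_0H(A,b)\ne0$. For $c\in K^n$, obtain $(A^c,b^c)$ from the matrix $(A,b)$ by adding $c_j$ times row $0$ to row $j$, for $1\le j\le n$. Fix $\sigma\in K$. By~\eqref{eq:product}, $R_F(A^c,b^c,\sigma)=0$ if and only if the equations
\[
  g_0=0,\qquad x_j^p-x_j=\sigma(g_j+c_jg_0)\quad(1\le j\le n)
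\]
have a common solution. This condition does not depend on $c$. So the polynomial $c\mapsto R_F(A^c,b^c,\sigma)$ vanishes everywhere or nowhere on $K^n$. In both cases it is constant, because $K$ is algebraically closed. As $\sigma$ was arbitrary, $H(A^c,b^c)=H(A,b)\ne0$ for all $c$. Now take $c_j=-b_j/b_0$.
\end{proof}

\begin{theorem}[Degree criterion]\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item $F$ has APS.
\item $H(A,0)=0$ in $K[A]$; that is, $\deg_sR_F(A,0,s)<\deg_sR_F(A,b,s)$.
\item $F$ has an approximate zero.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (iii) is essentially~\cite[Theorem~4.2]{GSS19}. We do not assume it.

\begin{proof}
(i)$\Rightarrow$(ii). Give $A$ and $x$ arbitrary values in $K$, and for $\varepsilon\in K$ put
\[
  b(\varepsilon)=-AF(x)+\varepsilon\,(0,\;x_1^p-x_1,\;\ldots,\;x_n^p-x_n).
\]
If $\varepsilon\ne0$, then for $b=b(\varepsilon)$ and $s=1/\varepsilon$ the point $x$ solves~\eqref{eq:system} and satisfies $g_0(x)=0$. By~\eqref{eq:product},
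\[
  \varepsilon^eR_F\bigl(A,b(\varepsilon),1/\varepsilon\bigr)=0 .
\]
The left side is a polynomial in $\varepsilon$, so its constant term $H(A,-AF(x))$ is zero. Thus $H(A,-Ay)$ is an annihilator of $F$ for every value of $A$. By~(i), it vanishes at $y=0$.

\smallskip
(ii)$\Rightarrow$(iii). Let $A'$ consist of rows $1,\ldots,n$ of $A$. The formula $|P|=2^{\deg_sP}$ for $P\in K[A',s]$ defines an absolute value on $K(A',s)$. Extend it to an algebraic closure $\Omega$. Set $b_1=\cdots=b_n=0$, so that~\eqref{eq:system} is a system over $\Omega$. Formula~\eqref{eq:product} holds for all values of $b_0,a_{01},\ldots,a_{0m}$ in $\Omega$, and so gives an identity of polynomials in these variables:
\[
  R_F(A,b_0,0,\ldots,0,s)=\prod_\nu\Bigl(b_0+\sum_{i=1}^ma_{0i}f_i(\xi_\nu)\Bigr).
\]
The left side has degree $e$ in $s$ by Lemma~\ref{lem:rows}. By~(ii), its degree is smaller once we set $b_0=0$. Applying Gauss's lemma before and after setting $b_0=0$, we get
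\[
  \prod_\nu\max\bigl(1,|F(\xi_\nu)|\bigr)=2^e>\prod_\nu|F(\xi_\nu)|.
\]
Hence $|F(\xi_\nu)|<1$ for some $\nu$.

\smallskip
(iii)$\Rightarrow$(i). Let $\xi$ be an approximate zero and $W$ an annihilator. Then $|W(0)|=|W(F(\xi))-W(0)|<1$, since $W-W(0)$ has coefficients in $K$ and no constant term. As $W(0)\in K$, this forces $W(0)=0$.
\end{proof}

\begin{example}
Let $n=1$ and $p=2$. For linear polynomials $g_j=u_j+v_jx$, one finds
\[
  R(g_0,g_1)=u_0^2+u_0v_0+s\,v_0(u_0v_1-u_1v_0).
\]
For $F=(x)$ we have $u_j=b_j$, so $H(A,0)=0$ and $F$ has APS. For $F=(x,x-1)$ we have $u_j=b_j-a_{j2}$ and $v_j=a_{j1}+a_{j2}$. Then $H(A,0)=(a_{01}+a_{02})\det A\neq0$, and $F$ does not have APS.
\end{example}

\section{Effective construction in the Counting Hierarchy}\label{sec:effective}

\subsection{Coefficient access by Newton iteration}

\begin{theorem}\label{thm:coefficients}
Let $g_0,\ldots,g_n\in\Z[z_1,\ldots,z_r][x]$ be given by a division-free circuit with integer constants. Let $p$ be a prime, given in binary, that exceeds the formal degree of the circuit. Then the coefficients of $R=R(g_0,\ldots,g_n)\in\Z[z,s]$ form an explicit family, indexed by the circuit, $p$, and the exponent vector in binary.
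\end{theorem}

\begin{proof}
\emph{Step 1: encoding $R$ as one integer.}
Let $L$ be the total length of the circuit and $p$. The degrees of the $g_j$ and the numbers $\log(1+\|g_j\|_1)$ are at most $2^{\poly(L)}$. By Lemma~\ref{lem:size}, we can fix a power of two $E=2^{\poly(L)}$, depending only on $L$, such that all exponents in $R$ are less than $E$ and $\|R\|_1<2^{E-1}$. Put $\beta=p^E$, and from now on substitute
\[
  s=\beta,\qquad z_i=\beta^{E^i}\quad(1\le i\le r).
\]
By repeated squaring, the polynomials $g_j\in\Z[x]$ still have a circuit of polynomial size. Distinct monomials of $R$ become distinct powers of $\beta$, so $R$ becomes the integer $N=\sum_{t<E^{r+1}}c_t\beta^t$, where the $c_t$ are the coefficients we want. Define $\kappa=\poly(L)$ by $2^\kappa=E^{r+2}$, and put $q=p^{2^\kappa}$. Since $\sum_t|c_t|<\beta/2$,
\begin{equation}\label{eq:digits}
  |N|<q/2,\qquad c_t=\round{N/\beta^t}-\beta\round{N/\beta^{t+1}}.
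\end{equation}

\emph{Step 2: locating the solutions.}
Write~\eqref{eq:system} as $x=\Phi(x)$, where $\Phi_j=x_j^p-\beta g_j$. The Jacobian matrix $J$ of $\Phi$ has entries in $p\Z[x]$. By Fermat's little theorem, $\Phi(\omega)\equiv\omega\pmod p$ for every $\omega\in\{0,\ldots,p-1\}^n$. Hensel's lemma, applied to $x-\Phi(x)$, gives a solution $\xi_\omega\in\Z_p^n$ congruent to $\omega$. These $p^n$ solutions are distinct, so they make up the whole list in~\eqref{eq:product} over $\overline{\Q_p}$. Therefore $N=\prod_\omega g_0(\xi_\omega)$.

\smallskip
\emph{Step 3: approximating the solutions.}
Define a division-free Newton step by
\[
  \mathcal N(x)=x+S(x)\bigl(\Phi(x)-x\bigr),\qquad S=\prod_{i=0}^{\kappa-1}\bigl(I+J^{2^i}\bigr).
\]
Here $S(I-J)=I-J^{2^\kappa}\equiv I\pmod q$. Let $\xi=\xi_\omega$, and suppose that $v\in\Z^n$ satisfies $v\equiv\xi\pmod{p^h}$ with $2h\le2^\kappa$. Expanding $\xi=\Phi(\xi)$ around $v$ gives
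\[
  \Phi(v)-v\equiv\bigl(I-J(v)\bigr)(\xi-v)\pmod{p^{2h}},
\]
and so $\mathcal N(v)\equiv\xi\pmod{p^{2h}}$. Starting from $h=1$, we find that the $\kappa$th iterate satisfies $\mathcal N^\kappa(\omega)\equiv\xi_\omega\pmod q$. Together with $|N|<q/2$, this yields
\begin{equation}\label{eq:formula}
  N=X-q\round{X/q},\qquad\text{where}\quad
  X=\prod_{\omega\in\{0,\ldots,p-1\}^n}g_0\bigl(\mathcal N^\kappa(\omega)\bigr).
\end{equation}

Gate-by-gate differentiation and repeated squaring produce a division-free circuit for $\mathcal N$ in polynomial time. Chaining $\kappa$ copies gives such a circuit for each factor of $X$. By Fact~\ref{fact:arith}(i), these factors are explicit, as are $q$ and the powers $\beta^t$. Fact~\ref{fact:arith}(ii), applied to~\eqref{eq:formula} and then to~\eqref{eq:digits}, shows that $X$, $N$, and the $c_t$ are explicit.
\end{proof}

\subsection{The final test}\label{sec:final}

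\begin{proof}[Proof of Theorem~\ref{thm:aps}]
First suppose that $k=\Q$ and that the circuit is division-free with integer constants. Build a circuit for the polynomials $g_j$ of~\eqref{eq:generic}, and let $d$ be its formal degree. Let $p$ be the least prime above $d$. It is at most $2d$ and can be found with an $\mathsf{NP}$ oracle. By Theorem~\ref{thm:criterion}, $F$ has APS if and only if
\begin{quote}
some monomial occurring in $R_F$ has a larger exponent of $s$ than every monomial occurring in $R_F$ that involves none of $b_0,\ldots,b_n$.
\end{quote}
By Lemma~\ref{lem:size}, these monomials have descriptions of polynomial length. A monomial occurs when some bit of its coefficient is $1$, which is a $\CH$ predicate by Theorem~\ref{thm:coefficients} with $z=(A,b)$. The displayed condition adds two quantifiers, so it is in $\CH$.

\smallskip
\emph{Other fields.}
Write $k=k_0(\theta)$, where $k_0$ is the prime field and $\theta$ is a root of a monic $\mu\in\Z[T]$ that is irreducible over $k_0$. This is arranged by rescaling the generator of a number field, or by lifting the monic defining polynomial of a finite field. Suppose that the circuit is division-free with constants in $\Z\cup\{\theta\}$. Apply Theorem~\ref{thm:coefficients} with $\theta$ treated as one more variable $z_i$. Each coefficient of $R_F$ is then a sum $\sum_{t<E}c_t\theta^t\in k$ with explicit integers $c_t$. The power-basis coordinates of $\theta^t$ form a column of the $t$th power of the companion matrix of $\mu$, so they have small circuits. By Fact~\ref{fact:arith}, the coordinates of the sum are explicit, and so are their residues modulo the characteristic when it is positive. Occurrence of a monomial is again a $\CH$ predicate, and the same test applies.

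\smallskip
\emph{Division gates and general constants.}
Express all constants through integers and $\theta$, and carry a numerator and a denominator through every gate. This gives a circuit of the kind just treated for polynomials $P_1,\ldots,P_m$ and $Q\ne0$ with $P_i=Qf_i$. With a new variable $u$, put
\[
  G=(uP_1,\ldots,uP_m,\;uQ-1).
\]
It suffices to show that $G$ has APS if and only if $F$ does. At an approximate zero of $G$ we have $|uQ|=1$, and hence $|f_i|=|uP_i|<1$. By Theorem~\ref{thm:criterion}, APS for $G$ implies APS for $F$. If $G$ does not have APS, take an annihilator $W$ of $G$ with $W(0)\ne0$. Substituting $u=1/Q$ gives $W(F,0)=0$, so $F$ does not have APS.
\end{proof}

\section{Integral closure membership in the Counting Hierarchy}\label{sec:integral}

The proof of Theorem~\ref{thm:aps} is complete. For Theorem~\ref{thm:icm} we use the reductions of~\cite[Section~7]{AHPS26}, and follow that paper in bounding degrees after a Noether normalization. Theorem~\ref{thm:criterion} supplies the degree bound, and no passage from local to global annihilators is needed.

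\subsection{Equations of singly exponential degree}

\begin{corollary}\label{cor:equations}
Let $F\in K[x]^m$ have degrees less than $p$, and view $H(A,-Ay)$ as a polynomial in $A$. Its coefficients are annihilators of $F$ of degree at most $(n+1)p^{n+1}$, and their common zero set is $Y$.
\end{corollary}

\begin{proof}
For $y\in K^m$ we have $R_{F-y}(A,b,s)=R_F(A,b-Ay,s)$. The substitution $b\mapsto b-Ay$ is invertible, so the leading coefficient in $s$ is $H(A,b-Ay)$. Theorem~\ref{thm:criterion} for $F-y$ says that $y\in Y$ if and only if $H(A,-Ay)=0$ in $K[A]$. The degree bound is Lemma~\ref{lem:size} with $\delta=1$.
\end{proof}

\subsection{The reductions and their certificates}

\begin{proof}[Proof of Theorem~\ref{thm:icm}]
Compute a bound $d\ge1$ on the degrees of $f,f_1,\ldots,f_m$ from the formal degrees of their numerators. Put
\[
  M=(n+1)(d+1)^{n+1},\qquad
  \Psi=(uf_1^M,\ldots,uf_m^M,\;u,\;1-uf).
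\]
Repeated squaring gives a circuit for $\Psi$ in polynomial time. We claim that $f$ is integral over $K[F]$ if and only if $\Psi$ does not have APS.

Suppose that $\Psi$ has an annihilator $W(y,U,V)$ with $W(0)\ne0$. Write $W(y,U,0)=\sum w_{\alpha,j}\,y^\alpha U^j$, and take $D>\deg W$. Then
\begin{equation}\label{eq:relation}
  \sum_{\alpha,j}w_{\alpha,j}\,f_1^{M\alpha_1}\cdots f_m^{M\alpha_m}\,f^{D-j-\alpha_1-\cdots-\alpha_m}=0.
\end{equation}
This is trivial if $f=0$; otherwise substitute $u=1/f$ in $W(\Psi)=0$ and multiply by $f^D$. The leading term in $f$ is $W(0)f^D$, so $f$ is integral.

Conversely, let $f$ be integral. By linear Noether normalization~\cite[Chapter~5, Exercise~16]{AM69}, there are algebraically independent $K$-linear combinations $h=(h_1,\ldots,h_\rho)$ of the $f_i$ such that $K[F]$ is integral over $K[h]$. Then $f$ is integral over the integrally closed ring $K[h]$, so its minimal polynomial over $K(h)$ has coefficients in $K[h]$~\cite[Proposition~5.15]{AM69}. Write it as $P(h,T)$, with $P\in K[Z_1,\ldots,Z_\rho,T]$ monic in $T$. Division with remainder shows that $P$ divides every annihilator of $(h,f)$. The image of $(h,f)$ is not dense, so Corollary~\ref{cor:equations} with $p=d+1$ gives a nonzero annihilator of degree at most $M$. Hence $\deg P\le M$, and we obtain a relation
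\[
  f^r=\sum_{j=1}^rC_j(F)\,f^{r-j},\qquad\deg C_j\le M.
\]
At an approximate zero of $\Psi$ we would have $|uf|=1$, and therefore
\[
  |f|=1/|u|>\max(1,|F|)^M\ge|C_j(F)|\qquad(1\le j\le r).
\]
Every term on the right of the relation would then have absolute value less than $|f|^r$, which is impossible. By Theorem~\ref{thm:criterion}, $\Psi$ does not have APS. This proves the claim, and Theorem~\ref{thm:aps} gives the $\CH$ bound.

The reverse reduction is proved as in~\cite{AHPS26}. Let $z$ be a new variable. If $F$ has an annihilator $W$ with $W(0)=1$, then $z^{\deg W}W(F)=0$ is a monic relation for $z$ over $K[zf_1,\ldots,zf_m]$. Given such a relation of degree $r$, expand it in $K[x][z]$; the coefficient of $z^r$ provides an annihilator of $F$ with constant term $1$. So $F$ has APS exactly when $z$ is not integral over this algebra.
\end{proof}

Call a family of elements of $k$ explicit if their power-basis coordinates are explicit integers.

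\begin{corollary}[Certificates]\label{cor:certificates}
If $F$ does not have APS, it has an annihilator with nonzero constant term and explicit coefficients. If $f$ is integral over $K[F]$, then $(F,f)$ has an annihilator with explicit coefficients that is monic in the last variable, up to a nonzero factor in $k$.
\end{corollary}

\begin{proof}
For a division-free circuit, apply Theorem~\ref{thm:coefficients} as in Section~\ref{sec:final} to $F-y$, with $y$ among the variables $z_i$. This shows that $R_F(A,b-Ay,s)$ has explicit coefficients. Using a $\CH$ oracle, find $e$ and the lexicographically first monomial $A^\gamma$ of $H(A,0)$. By Corollary~\ref{cor:equations}, the coefficient of $A^\gamma b^0s^e$ is an annihilator $W(y)$, and $W(0)\ne0$. For a general circuit, do this for $G$ and set the last variable of $W$ to zero. For the second statement, apply the first to $\Psi$ and use~\eqref{eq:relation}, in which distinct pairs $(\alpha,j)$ give distinct exponent vectors.
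\end{proof}

\section{Conclusion and open questions}\label{sec:questions}

The system $x_j^p-x_j=sg_j(x)$ carries both halves of the proof that $\APS\in\CH$. As $s$ tends to infinity, its solutions detect approximate zeros. When $s$ is divisible by the prime $p$, they are indexed by $\mathbb F_p^n$ and easy to approximate. One integer polynomial links the two regimes, and the coefficient field enters the computation only in the final zero test.

\paragraph{The level of the hierarchy.}
We have not tried to minimize the number of counting quantifiers spent on~\eqref{eq:digits} and~\eqref{eq:formula}. The criterion needs only two degrees, rather than all coefficients. Can these degrees be compared in $\mathsf{BPP}^{\mathsf{PP}}$? Our argument does not settle the questions of~\cite{AHPS26} on whether APS reduces to $\HN$ or lies in the polynomial hierarchy.

\end{document}
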